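\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\curl}{{\rm curl}\,}
\renewcommand{\div}{{\rm div}\,}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\def\d{\partial}

\title{\large\bfseries FAILURE OF YUDOVICH'S THEOREM AND INSTANTANEOUS LOSS OF GEOMETRIC STRUCTURES FOR NON-HOMOGENEOUS INVISCID INCOMPRESSIBLE FLUIDS}
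\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\small We prove that Yudovich's existence theorem has no counterpart, even locally in time, for fluids of variable density. Fix any smooth non-constant positive density in the plane, constant at infinity. For a generic $\mc C^1$ initial velocity, and also for a generic continuous initial vorticity, the density-dependent Euler system has no weak solution in the Yudovich class on any time interval. Moreover, for no admissible weak solution is the vorticity, or the gradient of the density, a finite measure. For a dense set of data, the admissible solution exists, is unique and is H\"older continuous of every exponent less than $1$, and this loss takes place at every small positive time. The same results hold in dimension $3$, where those on the vorticity also cover constant densities.}

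\section{Introduction}

The subject of this paper is the Cauchy problem, for data with bounded vorticity, for the density-dependent incompressible Euler system
\begin{equation}\label{eq:dd}
\left\{\begin{array}{l}
\d_t\rho+u\cdot\nabla\rho=0\\[1ex]
\rho\,(\d_tu+u\cdot\nabla u)+\nabla\Pi=0\\[1ex]
\div u=0\,.
\end{array}\right.
\end{equation}
The unknowns are the density $\rho>0$, the velocity $u$ and the pressure $\Pi$ of a fluid which fills $\R^N$, with $N=2$ or $3$. There is no external force.

\medskip
When $\rho\equiv1$ and $N=2$, the vorticity $\omega=\d_1u^2-\d_2u^1$ is constant along trajectories, so that all its Lebesgue norms are conserved. The classical theory of planar weak solutions rests on this fact. Yudovich \cite{Y} obtained existence and uniqueness for $\omega_0\in L^1\cap L^\infty$. Existence was extended to $L^1\cap L^q$ by DiPerna and Majda \cite{DM}, and to nonnegative measures by Delort \cite{De}. Inside Yudovich's class, Chemin \cite{Ch} propagated the regularity of vortex patches and, more generally, striated regularity.

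For a variable density one has instead
\begin{equation}\label{eq:vort}
\d_t\omega+u\cdot\nabla\omega=\rho^{-2}\,\nabla^\perp\rho\cdot\nabla\Pi\,.
\end{equation}
To bound $\omega$ one needs to bound $\nabla\rho$, hence $\nabla u$, and $\|\nabla u\|_{L^\infty}$ is not controlled by Lebesgue norms of $\omega$. Local well-posedness was proved by Danchin \cite{D} and by Danchin and Fanelli \cite{DF} in Besov spaces of Lipschitz functions. Fanelli \cite{F1} then constructed local solutions for $\omega_0\in L^q\cap L^\infty$ and $\rho_0\in W^{1,\infty}$, provided that $\omega_0$ and $\nabla\rho_0$ have some striated regularity $\mc C^\veps$, with $\veps>0$. He raised there the question whether Yudovich's theorem holds for non-homogeneous fluids, that is, whether the geometric hypothesis can be removed. He came back to it in \cite{F2}, where Yudovich-type solutions are obtained under an a priori assumption on the derivative of $u$ along $\nabla^\perp\rho$. The unconditional problem was left open.

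We answer this question in the negative, for \emph{every} smooth non-constant density and for \emph{generic} velocities. The failure persists if $u_0$ is of class $\mc C^1$. It is also much stronger than a loss of boundedness: the vorticity immediately ceases to be a finite measure, and the density ceases to have bounded variation. So there are no admissible solutions in the classes of DiPerna--Majda or Delort either, and no theory in which the integrability of $\omega$ deteriorates gradually. The proof works in dimension $3$ as well, for any smooth density. In dimensions $2$ and $3$, the homogeneous planar fluid is thus the only one for which a bound on $\|\nabla u_0\|_{L^\infty}$ gives any control on a Lebesgue norm of the vorticity.

\medskip
Let us compare this with earlier work. For the homogeneous system, ill-posedness in $\mc C^1$ is due to Bourgain and Li \cite{BL} and to Elgindi and Masmoudi \cite{EM}. Bianchini, Hientzsch and Iandoli \cite{BHI} proved ill-posedness in $L^\infty$ for the planar Boussinesq system in vorticity form and for axisymmetric flows; see also \cite{BC}, and \cite{BM} for non-existence in $H^2$. In these results it is a critical norm which is lost. Norm inflation and loss of regularity in dimension $3$, from data in supercritical Sobolev spaces, were obtained by Luo \cite{Lu} and by Jeong, Mart\'inez-Zoroa and O\.za\'nski \cite{JMO}. Here the data are Lipschitz and the solutions leave $W^{1,1}_{\rm loc}$.

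C\'ordoba, La\'in-Sanclemente and Mart\'inez-Zoroa \cite{CLM} proved blow-up for the planar system \eqref{eq:dd} with an external force, by the method of layers of \cite{CM}. For the unforced homogeneous system in dimension $3$, blow-up from smooth data was obtained by OpenAI \cite{O} (see the exposition \cite{Z}) and by Alp\"oge, Buckmaster and Coiculescu \cite{ABC}. From these works we take the idea of adding localized waves of higher and higher frequency, each one amplified by the previous ones. As in \cite{O,ABC}, the profile of the waves is asymmetric, and as in \cite{O} each step is corrected into an exact solution. The waves themselves go back to \cite{CC,FV,LH}. Those constructions produce growth near one point, on a specially designed background. We need growth on a set of fixed measure, on an arbitrary background. On the other hand, our data are only $\mc C^1$, so that we need no quantitative control of the frequencies; we claim nothing about blow-up from smooth data.

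\medskip
The proof has three ingredients. First, a wave changes the deformation $t\mapsto D\psi_t(x)$ of a particle by a matrix of rank one, which solves a linear differential equation. Any finite chain of such changes can be imposed on a proportion of the particles which depends on the sum of the initial amplitudes, but not on the number of waves. This is a dynamical version of the staircase laminates used in counterexamples to $L^1$ estimates (see \cite{CFM}). Second, suitable chains stretch a vector-field tangent to the level sets of $\rho$ as much as we like, while $\nabla u_0$ hardly changes. This is a controllability property, which we prove by a saturation argument in the spirit of geometric control theory (see \cite{J}). Third, after this stretching the right-hand side of \eqref{eq:vort} creates a strong shear. A wave which is overturned by the shear, as in Orr's mechanism, stretches the level sets much more, and so creates a much stronger shear. This can be repeated indefinitely, with summable initial amplitudes.

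\medskip
The plan is as follows. The results are stated in section \ref{s:results}, and section \ref{s:tools} gathers the stability estimates we need. In section \ref{s:ode} we reduce the problem to a system of ordinary differential equations, which is studied in section \ref{s:ampl}. The proofs of the theorems are completed in section \ref{s:proofs}.

\section{Basic definitions and main results}\label{s:results}

Throughout the paper $N\in\{2,3\}$, and $\rho_0$ is a fixed positive function with $\rho_0-1\in H^\infty:=\bigcap_kH^k(\R^N)$. We write $Du$ for the Jacobian matrix of $u$, $\Omega:=Du-{}^tDu$ for the vorticity, $\psi_t$ for the flow of $u$, and $a:=1/\rho$. Matrices carry the Euclidean norm. A solution on $[0,T]$ is \emph{smooth} if $\rho-1$, $u$ and $\nabla\Pi$ belong to $\mc C^\infty([0,T];H^\infty)$.

\begin{defin}\label{d:weak}
A \emph{weak solution} on $[0,T]$ with data $(\rho_{in},u_{in})$ is a pair $(\rho,u)$ such that $\rho$ lies between two positive constants, $\rho-1$ and $u$ belong to $L^\infty([0,T];L^2)$, $\div u=0$, and
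$$
\d_t\rho+\div(\rho u)=0\,,\qquad \d_t(\rho u)+\div(\rho u\otimes u)+\nabla\Pi=0
$$
hold in the sense of distributions, with initial values $\rho_{in}$ and $\rho_{in}u_{in}$. The second equation is tested against divergence-free fields only. The solution is \emph{admissible} if, for almost every $t$,
\begin{equation}\label{eq:adm}
\int\rho|u|^2(t)\,dx\leq\int\rho_{in}|u_{in}|^2\,dx\qquad\mbox{and}\qquad\int(\rho(t)-1)^2\,dx\leq\int(\rho_{in}-1)^2\,dx\,.
\end{equation}
\end{defin}

For a distribution $f$ and an open set $O$, we denote by $|f|(O)\in[0,+\infty]$ the total variation of $f$ on $O$. It is finite exactly when $f$ is a finite measure on $O$, it equals $\|f\|_{L^1(O)}$ when $f$ is a function, and it is lower semicontinuous for the convergence of distributions.

The loss of regularity takes place in the following sets.

\begin{defin}
A nonempty bounded open set $U\subset\R^N$ is \emph{stratified} in either of these cases:
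\begin{itemize}
\item $N=2$ and $\nabla\rho_0$ does not vanish identically in $U$;
\item $N=3$ and $U$ contains a compact connected surface without boundary, on which $\rho_0$ is constant and $\nabla\rho_0\neq0$.
\end{itemize}
It is \emph{suitable} if it is stratified, or if $N=3$ and $\rho_0$ is constant on $U$.
\end{defin}

By Sard's theorem, stratified sets exist as soon as $\rho_0\not\equiv1$. Hence suitable sets always exist, except if $N=2$ and $\rho_0\equiv1$.

Let $\mc E_0$ and $\mc E_1$ be the completions of the space of smooth compactly supported divergence-free fields for the norms
$$
\|u\|_{\mc E_0}:=\|u\|_{L^2}+\|\Omega\|_{L^1\cap L^\infty}\,,\qquad\|u\|_{\mc E_1}:=\|u\|_{L^2}+\|Du\|_{L^1\cap L^\infty}\,.
$$
The elements of $\mc E_0$ are Yudovich data with continuous vorticity, and those of $\mc E_1$ are in addition of class $\mc C^1$. Our main result is the following.

\begin{theo}\label{t:generic}
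Suppose that $N=2$ and $\rho_0\not\equiv1$, or that $N=3$. Let $\mc E$ be either $\mc E_0$ or $\mc E_1$. There is a dense $G_\delta$ set $\mc G\subset\mc E$ such that, for all $u_0\in\mc G$ and all $T>0$, the following properties hold.
\begin{itemize}
\item[(i)] For no $q\in[2,+\infty[$ does system \eqref{eq:dd} have a weak solution on $[0,T]$ with data $(\rho_0,u_0)$ and $\Omega\in L^\infty([0,T];L^q)$. In particular, it has none with $\Omega\in L^\infty([0,T];L^1\cap L^\infty)$.
\item[(ii)] Every admissible solution on $[0,T]$ with data $(\rho_0,u_0)$ satisfies
\begin{align*}
|\Omega|\bigl(]0,T[\,\times U\bigr)&=+\infty\quad\mbox{for all suitable }U\,,\\
|\nabla\rho|\bigl(]0,T[\,\times U\bigr)&=+\infty\quad\mbox{for all stratified }U\,.
\end{align*}
\item[(iii)] Let $(\rho^k,u^k)$ be admissible solutions on $[0,T]$, whose densities lie between two fixed positive constants and whose data tend to $(\rho_0,u_0)$ in $L^2$. Then their total variations in (ii) tend to $+\infty$.
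\end{itemize}
\end{theo}

Theorem \ref{t:generic} does not assert that admissible solutions exist. The next statement shows that, for a dense set of data, there is one and only one.

\begin{theo}\label{t:unique}
Let $U$ be suitable, let $(\bar\rho,\bar u)$ be any smooth solution on $[0,T]$ with initial density $\rho_0$, and let $\veps>0$. There are a time $T'\in\,]0,T[$ and a divergence-free field $u_0$, with
$$
u_0-\bar u(0)\in\mc C^1_c(U)\qquad\mbox{and}\qquad\|u_0-\bar u(0)\|_{\mc C^1}\leq\veps\,,
$$
such that:
\begin{itemize}
\item system \eqref{eq:dd} has an admissible solution $(\rho,u)$ on $[0,T]$ with data $(\rho_0,u_0)$, and it is the only one, on $[0,T]$ and on any shorter interval;
\item $\rho-1$ and $u$ belong to $\mc C([0,T];L^2\cap\mc C^\gamma)$ for all $\gamma\in\,]0,1[$, and equalities hold in \eqref{eq:adm};
\item for every $t\in\,]0,T']$ one has $|\Omega(t)|(U)=+\infty$ and, if $U$ is stratified, $|\nabla\rho(t)|(U)=+\infty$.
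\end{itemize}
\end{theo}

For instance, one may take $\bar u\equiv0$ and $T$ arbitrary. By the coarea formula, the last property means that the perimeter of $\{\rho(t)>c\}$ has infinite integral with respect to $c$, although almost all of these sets are smooth at $t=0$.

\begin{rem}
The regularity of the data cannot be improved in the H\"older scale: for $u_0\in\mc E_1\cap\mc C^{1,\veps}$ with $\veps>0$, there is a local Lipschitz solution (see \cite{DF,F1}).
\end{rem}

\begin{rem}
In \cite{F2} it is assumed that, along a sequence of smooth approximate solutions, $(\nabla^\perp\rho^k\cdot\nabla)u^k$ is bounded in $L^1([0,T];L^\infty)$. This quantity is the material derivative of $\nabla^\perp\rho^k$, so the assumption implies that $\nabla\rho^k$ stays bounded. By (iii), it fails for generic data, for every $T>0$.
\end{rem}

\section{Tools}\label{s:tools}

\subsection{Elliptic equations and smooth solutions}

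We denote by $\|\cdot\|$ the norm of $L^2\cap L^4$. For $\lambda\geq1$ we set $\|f\|_\lambda:=\sum_{j\leq2}\lambda^{-j}\|\nabla^jf\|$. Since $N\leq3$, the rescaled Sobolev inequality gives
\begin{equation}\label{est:sob}
\|f\|_{L^\infty}\leq C\lambda^{3/4}\bigl(\|f\|+\lambda^{-1}\|\nabla f\|\bigr)\,,\qquad\|\nabla f\|_{L^\infty}\leq C\lambda^{7/4}\|f\|_\lambda\,.
\end{equation}

\begin{lemma}\label{l:ell}
Let $K^{-1}\leq a\leq K$ and $|\nabla a|\leq K$. If $H,\nabla\pi\in H^\infty$ and $\div(a\nabla\pi)=\div H$, then
$$
\|\nabla\pi\|\leq C_K\|H\|\qquad\mbox{and}\qquad\|\nabla^2\pi\|\leq C_K\bigl(\|H\|+\|\div H\|\bigr)\,.
$$
\end{lemma}

\begin{proof}
The bound for $\nabla\pi$ in $L^2$ is the energy estimate. Next,
$$
\Delta\pi=\div(H/a)+\nabla(1/a)\cdot(a\nabla\pi-H)\,,\qquad\nabla\pi=(1-\Delta)^{-1}(\nabla\pi-\nabla\Delta\pi)\,.
$$
The Calder\'on--Zygmund theorem and the embedding $H^1\subset L^4$ give the bound in $L^4$. For the second derivatives, use $a\Delta\pi=\div H-\nabla a\cdot\nabla\pi$.
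\end{proof}

System \eqref{eq:dd} is locally well-posed for $(\rho-1,u)\in H^k$, $k\geq3$, with a lifespan bounded from below in terms of this norm and of the bounds on the density (see \cite{D}). A smooth solution can be continued as long as $\nabla u$, $\nabla\rho$ and $\nabla\Pi$ remain bounded. Indeed, in this case the equation $\Delta\Pi=\nabla\log\rho\cdot\nabla\Pi-\rho\,{\rm tr}(Du)^2$, the $L^2$ bound for $\nabla\Pi$ and the tame product estimates give $\|\nabla\Pi\|_{H^k}\leq C\|(\rho-1,u)\|_{H^k}$. So the $H^k$ norms grow at most exponentially.

\begin{prop}\label{p:stab}
Given $T,K>0$, there are $c,C>0$ with the following property. Let $\lambda\geq1$, and let $\wt a-1$, $\wt u$, $\nabla\wt\Pi\in\mc C^\infty([0,T];H^\infty)$ satisfy $\div\wt u=0$, $K^{-1}\leq\wt a\leq K$ and
$$
\|\nabla^j(\nabla\wt a,\nabla\wt u,\nabla\wt\Pi)\|_{L^\infty}\leq K\lambda^j\qquad(j=0,1,2)\,.
$$
Set $r_1:=\d_t\wt a+\wt u\cdot\nabla\wt a$ and $r_2:=\d_t\wt u+\wt u\cdot\nabla\wt u+\wt a\nabla\wt\Pi$. Let $u_0\in H^\infty$ be divergence-free, and suppose that
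$$
d:=\|u_0-\wt u(0)\|_\lambda+\sup_{[0,T]}\|(r_1,r_2)\|_\lambda\leq c\,\lambda^{-7/4}\,.
$$
Then the smooth solution with data $(1/\wt a(0),u_0)$ exists on $[0,T]$, and there
$$
\|(a-\wt a,\,u-\wt u,\,\nabla\Pi-\nabla\wt\Pi)\|_\lambda\leq Cd\,.
$$
\end{prop}

\begin{proof}
The differences $\delta a$, $\delta u$, $\delta\Pi$ solve
\begin{align*}
(\d_t+u\cdot\nabla)\delta a&=H_1:=-\delta u\cdot\nabla\wt a-r_1\,,\\
(\d_t+u\cdot\nabla)\delta u+a\nabla\delta\Pi&=H_2:=-\delta u\cdot\nabla\wt u-\delta a\,\nabla\wt\Pi-r_2\,.
\end{align*}
Let $e:=\|(\delta a,\delta u)\|_\lambda$, and argue as long as $e\leq\lambda^{-7/4}$. We have $K^{-1}\leq a\leq K$ and $\|(H_1,H_2)\|_\lambda\leq C(e+d)$. Since $\|\nabla^2(\delta a,\delta u)\|\leq\lambda^{1/4}$, inequalities \eqref{est:sob} give, for any $f$,
\begin{equation}\label{est:coeff}
\|\nabla(a,u)\|_{L^\infty}\leq C\,,\qquad\|f\,\nabla^2(a,u)\|\leq C\bigl(\lambda\|f\|+\|\nabla f\|\bigr)\,.
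\end{equation}
The pressure solves $\div(a\nabla\delta\Pi)=\div H$ with $H:=H_2-\delta u\cdot\nabla u$, and $\div H=\div H_2-{\rm tr}(Du\,D\delta u)$. By \eqref{est:coeff},
$$
\|H\|+\lambda^{-1}\|\div H\|+\lambda^{-2}\|\nabla\div H\|\leq C(e+d)\,.
$$
Lemma \ref{l:ell} bounds $\|\nabla\delta\Pi\|+\lambda^{-1}\|\nabla^2\delta\Pi\|$ by $C(e+d)$. Differentiating $a\Delta\delta\Pi=\div H-\nabla a\cdot\nabla\delta\Pi$ and using \eqref{est:coeff} again, we get $\|\nabla\delta\Pi\|_\lambda+\|a\nabla\delta\Pi\|_\lambda\leq C(e+d)$.

Now differentiate the two transport equations up to two times. The commutators are controlled by \eqref{est:coeff}, so that $e(t)\leq Cd+C\int_0^t(e+d)$. Hence $e\leq Cd$, and for $c$ small the threshold $\lambda^{-7/4}$ is never reached. As $\nabla a$, $\nabla u$ and $\nabla\Pi$ stay bounded, the solution exists up to time $T$.
\end{proof}

\subsection{Weak solutions}

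The first lemma is the classical relative energy estimate (see \cite{L} for constant density).

\begin{lemma}\label{l:ws}
Let $(\bar\rho,\bar u)$ be a smooth solution on $[0,T]$, and let $n\geq1$. There is a constant $C$ such that any admissible solution with $1/n\leq\rho\leq n$ satisfies, for almost every $t\leq T$ at which it is defined,
$$
\|(\rho-\bar\rho,u-\bar u)(t)\|_{L^2}\leq C\,\|(\rho_{in}-\bar\rho(0),u_{in}-\bar u(0))\|_{L^2}\,.
$$
\end{lemma}

\begin{proof}
Set $\delta\rho:=\rho-\bar\rho$, $\delta u:=u-\bar u$ and $e:=\frac12\int(\rho|\delta u|^2+|\delta\rho|^2)$. Test the momentum equation with $\bar u$, and the mass equation with $|\bar u|^2/2$ and with $\bar\rho-1$. Together with \eqref{eq:adm} and $\div\delta u=0$, this gives
$$
e(t)\leq e(0)+\int_0^t\!\!\int\Bigl(-\rho\,\delta u\cdot(\delta u\cdot\nabla\bar u)+\delta\rho\;\delta u\cdot\bigl(\nabla\bar\Pi/\bar\rho-\nabla\bar\rho\bigr)\Bigr)\,.
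$$
We conclude by Gronwall's lemma.
\end{proof}

\begin{lemma}\label{l:adm}
Let $q\in[2,+\infty[$. A weak solution with $\Omega\in L^\infty([0,T];L^q)$ and with initial vorticity in $L^q$ is admissible.
\end{lemma}

\begin{proof}
The gradient of $u$ is bounded in $L^q$, so $u$ is bounded in $L^2\cap L^6$. By the DiPerna--Lions theorem \cite{DL} the density is a renormalized solution, and $\int(\rho-1)^2$ is conserved.

Let $r:=2q/(q-1)\in\,]2,4]$, so that $2/r+1/q=1$. Take $s<t$ in a set of times of full measure which contains $0$. By density, on $[s,t]$ we may test the momentum equation with $u(s)$ and $u(t)$, and the mass equation with their scalar products. Testing with $u(t)-u(s)$ and with $u(s)\cdot(u(t)-u(s))$, and subtracting, we find $\int\rho(t)|u(t)-u(s)|^2\leq C(t-s)$. By interpolation, $\|u(t)-u(s)\|_{L^r}\leq C(t-s)^\theta$ for some $\theta>0$. Testing with $u(s)+u(t)$ and with $u(s)\cdot u(t)$, we find that $\int\rho|u|^2(t)-\int\rho|u|^2(s)$ equals
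$$
\int_s^t\!\!\int\rho\,\Bigl(\bigl(u\cdot\nabla u(s)\bigr)\cdot\bigl(u-u(t)\bigr)+\bigl(u\cdot\nabla u(t)\bigr)\cdot\bigl(u-u(s)\bigr)\Bigr)=O\bigl((t-s)^{1+\theta}\bigr)\,.
$$
Hence the energy is constant.
\end{proof}

\subsection{Invariant sets}

We will use the following theorem of Brezis \cite{Br} and Martin \cite{M}.

\begin{prop}\label{p:inv}
Let $O$ be an open subset of a Banach space, $\mc K$ a relatively closed subset of $O$, and $\mc V$ a locally Lipschitz vector-field on $O$. Suppose that ${\rm dist}(\x+\beta\mc V(\x),\mc K)=o(\beta)$ as $\beta\to0$, for every $\x\in\mc K$. Then any integral curve of $\mc V$ in $O$ which meets $\mc K$ is contained in $\mc K$.
\end{prop}

\section{Reduction to ordinary differential equations}\label{s:ode}

\subsection{The deformation of a particle}

For a smooth solution and a point $x$, let us set
$$
F(t,x):=D\psi_t(x)\,,\qquad G(t,x):=(a\nabla\Pi)(t,\psi_t(x))\,,\qquad m(x):=\nabla\log\rho_0(x)\,.
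$$
Dots denote time derivatives at fixed $x$. Differentiating $\ddot\psi=-G$ in the direction $e$, we get
\begin{equation}\label{eq:Fdd}
\ddot Fe=-a\nabla^2\Pi\,Fe+(m\cdot e)\,G\,.
\end{equation}
For two curves $P$, $Q$, write $\{P,Q\}:=P\cdot\dot Q-\dot P\cdot Q$. As $\nabla^2\Pi$ is symmetric,
\begin{equation}\label{eq:cauchy}
\frac{d}{dt}\{Fe,Fe'\}=(m\cdot e')\,G\cdot Fe-(m\cdot e)\,G\cdot Fe'\qquad\mbox{for all }e,e'\in\R^N\,.
\end{equation}

\begin{defin}
Let $G\in\mc C([0,T];\R^N)$ and $m\in\R^N$. A \emph{path} for $(G,m)$ is a curve $F\in\mc C^1([0,T];SL_N)$ which satisfies $F(0)=\Id$ and \eqref{eq:cauchy}. A \emph{seed} is a matrix $B=\zeta\otimes\eta$, with $|\eta|=1$ and $\zeta\cdot\eta=0$.
\end{defin}

\begin{lemma}\label{l:move}
Given a path $F$ and a seed $B=\zeta\otimes\eta$, there is a unique path for $(G,m)$ of the form $F+Z\otimes\eta$ with $\dot Z(0)=\zeta$. We denote it by $F\star B$. The curve $Z\in\mc C^1$ is linear in $\zeta$, and it depends continuously on $(F,G,m)\in\mc C^1\times\mc C^0\times\R^N$.
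\end{lemma}

\begin{proof}
The determinant is $1$ if and only if $Z=Fb$ with $b\perp\eta$. Relation \eqref{eq:cauchy} is unchanged when $e,e'\perp\eta$, so it reduces to
\begin{equation}\label{eq:Z}
\frac{d}{dt}\{Fe,Z\}=-(m\cdot e)\,G\cdot Z\qquad\mbox{for all }e\perp\eta\,.
\end{equation}
Now $\{Fe,Fb\}=e\cdot w$, where $w$ is the projection on $\eta^\perp$ of ${}^tFF\,\dot b+({}^tF\dot F-{}^t\dot FF)\,b$. As ${}^tFF$ is positive definite, we obtain a linear first order system with continuous coefficients for $(b,w)\in\eta^\perp\times\eta^\perp$, with initial value $(0,\zeta)$.
\end{proof}

A \emph{chain} is a finite sequence of seeds $B_1,\dots,B_n$. It carries $F$ to $(\cdots(F\star B_1)\cdots)\star B_n$, and its \emph{cost} is $\sum|B_j|$. We call it an \emph{$\veps$-chain} if $|B_1+\dots+B_j|<\veps$ for all $j$. These partial sums are the changes of $\dot F(0)$, that is, of the initial velocity gradient.

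\subsection{Oscillating perturbations}

\begin{lemma}\label{l:wave}
Let $(\rho,u)$ be a smooth solution on $[0,T]$, $B=\zeta\otimes\eta$ a seed, $\chi\in\mc C^\infty_c(\R^N)$, and $f$ a smooth $1$-periodic function of mean zero. For $\lambda$ large there is a smooth solution $(\rho^\lambda,u^\lambda)$ on $[0,T]$, with the same initial density, such that $u^\lambda(0)-u(0)$ is supported in ${\rm supp}\,\chi$ and, as $\lambda\to+\infty$:
\begin{itemize}
\item[(i)] $(\rho^\lambda-\rho,u^\lambda-u)\to0$ in $\mc C([0,T];L^2\cap\mc C^\gamma)$ for all $\gamma<1$;
\item[(ii)] uniformly in $x\in\R^N$, one has $G^\lambda(\cdot,x)-G(\cdot,x)\to0$ in $\mc C^0([0,T])$, and
$$
F^\lambda(\cdot,x)-F(\cdot,x)\star\bigl(\chi(x)f(\lambda\eta\cdot x)B\bigr)\longrightarrow0\qquad\mbox{in }\mc C^1([0,T])\,.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $F(\cdot,x)\star(\chi(x)B)=F+Z\otimes\eta$. We regard $Z$ as a smooth compactly supported function of the Eulerian variables $(t,\psi_t(x))$. Let $D_t:=\d_t+u\cdot\nabla$, $\vphi(t,\cdot):=\eta\cdot\psi_t^{-1}$ and $k:=\nabla\vphi={}^tF^{-1}\eta$. The vectors $Fe$ with $e\perp\eta$ span $k^\perp$. So $Z\cdot k=0$ and, by \eqref{eq:Fdd} and \eqref{eq:Z}, there is a smooth compactly supported function $P$ such that
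$$
D_t^2Z+a\nabla^2\Pi\,Z+aPk=0\,.
$$
Set $Z_1:=D_tZ-Z\cdot\nabla u$. Since $\vphi$ and $a$ are transported, and since $D_tZ_1+Z_1\cdot\nabla u=D_t^2Z-Z\cdot\nabla(D_tu)$, we have
\begin{equation}\label{eq:ampl}
Z_1\cdot k=0\,,\quad D_t(Z\cdot\nabla a)=Z_1\cdot\nabla a\,,\quad D_tZ_1+Z_1\cdot\nabla u-(Z\cdot\nabla a)\nabla\Pi+aPk=0\,.
\end{equation}
Let $f_1$, $f_2$ be periodic, with $f_1'=f$ and $f_2'=f_1$. Define
\begin{gather*}
\wt a:=a-\lambda^{-1}(Z\cdot\nabla a)f_1(\lambda\vphi)\,,\qquad\wt\Pi:=\Pi+\lambda^{-2}Pf_2(\lambda\vphi)\,,\\
\wt u^i:=u^i+\lambda^{-2}\sum_j\d_j\Bigl(|k|^{-2}(Z_1^ik^j-Z_1^jk^i)f_2(\lambda\vphi)\Bigr)\,.
\end{gather*}
Then $\div\wt u=0$, $\wt a(0)=a(0)$ and $\wt u-u=\lambda^{-1}Z_1f_1(\lambda\vphi)+\lambda^{-2}Z_2f_2(\lambda\vphi)$, with $Z_2$ independent of $\lambda$.

Consider the residuals $r_1$, $r_2$ of proposition \ref{p:stab}. The quadratic terms of order $\lambda^{-1}$ vanish by the first identity in \eqref{eq:ampl}, and the linear ones by the other two. What is left is a finite sum of terms $\lambda^{-j}c(t,x)\wt f(\lambda\vphi)$, with $j\geq2$, $c$ smooth and compactly supported, and $\wt f$ smooth and periodic. So $\|(r_1,r_2)\|_\lambda\leq C\lambda^{-2}$, and the proposition applies with $u_0=\wt u(0)$. By \eqref{est:sob}, the exact solution $(a^\lambda,u^\lambda,\nabla\Pi^\lambda)$ differs from $(\wt a,\wt u,\nabla\wt\Pi)$ by $O(\lambda^{-5/4})$ in $L^2\cap L^\infty$, and by $O(\lambda^{-1/4})$ in $W^{1,\infty}$. This gives (i) by interpolation, and the uniform convergence of $\psi^\lambda-\psi$ and $G^\lambda-G$ to $0$.

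Moreover, $(u^\lambda-u)\cdot k=O(\lambda^{-5/4})$, so that $\lambda\vphi(t,\psi^\lambda_t(x))=\lambda\eta\cdot x+O(\lambda^{-1/4})$. Hence, with $\mu:=f(\lambda\eta\cdot x)$,
$$
Du^\lambda(t,\psi^\lambda_t(x))=(Du+\mu\,Z_1\otimes k)(t,\psi_t(x))+o(1)
$$
uniformly. On the other hand,
$$
\frac{d}{dt}(F+\mu Z\otimes\eta)=(Du+\mu\,Z_1\otimes k)(F+\mu Z\otimes\eta)\,.
$$
Gronwall's lemma now gives (ii).
\end{proof}

In the next statement, the essential point is that the measure of the good set does not depend on the length of the chains.

\begin{prop}\label{p:lam}
Let $(\rho,u)$ be a smooth solution on $[0,T]$, $Q$ an open cube, $\mc O$ an open subset of $\mc C^1([0,T];SL_N)\times\R^N$, and $\veps,\Lambda>0$. Suppose that, for each $x\in\overline Q$, some $\veps$-chain of cost at most $\Lambda$ carries $F(\cdot,x)$ to a path $F_*$ with $(F_*,m(x))\in\mc O$.

Then there is a smooth solution $(\rho',u')$ on $[0,T]$, with the same initial density, such that $u'(0)-u(0)\in\mc C^\infty_c(Q)$,
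$$
\|Du'(0)-Du(0)\|_{L^\infty}\leq3\veps\qquad\mbox{and}\qquad\bigl|\{x\in Q\,:\,(F'(\cdot,x),m(x))\in\mc O\}\bigr|\geq e^{-\Lambda/\veps}|Q|\,.
$$
For any given $\gamma<1$, one can take $(\rho'-\rho,u'-u)$ arbitrarily small in $\mc C([0,T];L^2\cap\mc C^\gamma)$, and $(F'-F,G'-G)(\cdot,x)$ arbitrarily small in $\mc C^1\times\mc C^0$, uniformly for $x\notin Q$.
\end{prop}

\begin{proof}
By lemma \ref{l:move}, a chain which leads into $\mc O$ from some $(F,G,m)$ does so from all nearby ones. So we can divide $Q$, up to a null set, into finitely many open cubes $Q_i$, such that a single chain works on $\overline{Q_i}$. We use up the seeds one at a time. At each step we have a smooth solution and open sets $V_i\subset Q_i$ (at first $V_i=Q_i$), such that the unused part of the $i$-th chain works on $\overline{V_i}$.

Let $B=\zeta\otimes\eta\neq0$ be the first unused seed of the $i$-th chain, and set $\theta:=|B|/\veps$. Since $e^{-\theta}<1/(1+\theta)$, there is a smooth $1$-periodic function $f$ of mean zero, with $-1/\theta\leq f\leq1$, equal to $1$ on an open interval $I$ of length $|I|>e^{-\theta}$. Take $\chi\in\mc C^\infty_c(V_i)$ with values in $[0,1]$, equal to $1$ on an open set $V'$ such that $|I||V'|>e^{-\theta}|V_i|$. Apply lemma \ref{l:wave}, and replace $V_i$ by
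$$
\{x\in V'\,:\,\lambda\eta\cdot x\in I+\Z\}\,.
$$
The measure of this set tends to $|I||V'|$, so it exceeds $e^{-\theta}|V_i|$ for $\lambda$ large. On its closure the new paths are uniformly close to $F\star B$, and on the other $\overline{V_j}$ they are uniformly close to $F$. By compactness, the unused parts of the chains still work for $\lambda$ large. After the last step we have $|V_i|\geq e^{-\Lambda/\veps}|Q_i|$ for all $i$.

Finally, let $x\in Q_i$, and let $B_j$ be the last seed whose cut-off does not vanish at $x$, if there is one. For all the earlier seeds, $\chi f=1$ at $x$. So, up to arbitrarily small errors, $Du(0,x)$ has been changed by $B_1+\dots+B_{j-1}+\mu B_j$, where $-\veps/|B_j|\leq\mu\leq1$. This matrix has norm at most $2\veps$. The remaining assertions follow from lemma \ref{l:wave}, as there are finitely many steps.
\end{proof}

\subsection{The evolution of a tangent vector-field}

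We now reduce both dimensions to one planar system. We identify $\R^2$ with $\C$; a dot between two complex numbers still denotes their Euclidean scalar product.

\begin{defin}
Let $g\in\mc C([0,T];\C)$. A \emph{frame} for $g$ is a pair $X,Y\in\mc C^1([0,T];\C)$ such that
$$
X(0)=1\,,\quad Y(0)=i\,,\quad\Im(\overline XY)=1\qquad\mbox{and}\qquad\dot W=g\cdot X\,,\quad\mbox{where }W:=\{X,Y\}\,.
$$
\end{defin}

In other words, $X$ and $Y$ are the columns of a planar path for $G=g$ and $m=i$. The vector $X$ is tangent to the level line of the density, and $-W$ is the scalar vorticity. If we set $\xi:=\dot X/X$ and $z=\sigma+ih:=Y/X$, a direct computation gives
\begin{equation}\label{eq:z}
h=|X|^{-2}\,,\qquad\dot z=h\,(W-2i\xi)\,.
\end{equation}
So a frame is determined by $\xi\in\mc C([0,T];\C)$ and $W(0)\in\R$, which are arbitrary. Moreover, $\dot X(0)=\xi(0)$ and $\dot Y(0)=W(0)-i\xi(0)$.

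Let us write lemma \ref{l:move} in these terms. Given $(c_1,c_2)\in\R^2\setminus\{0\}$ and $\beta\in\R$, set $v:=c_1X+c_2Y$ and solve
\begin{equation}\label{eq:bw}
\dot b=\frac{w}{|v|^2}\,,\qquad\dot w=-c_2\,(g\cdot v)\,b\,,\qquad b(0)=0\,,\quad w(0)=\beta\,.
\end{equation}
Then the formulas
\begin{equation}\label{eq:move}
X':=X+c_2\,bv\,,\qquad Y':=Y-c_1\,bv
\end{equation}
define a new frame, with $W'=W-w$ and $c_1X'+c_2Y'=v$. Its seed is $\beta(c_1^2+c_2^2)^{-1}(c_1,c_2)\otimes(c_2,-c_1)$, which has norm $|\beta|$.

\medskip
Now let $F$ be a path for $(G,m)$ in dimension $3$. If $N=2$, we add a third unit vector $e_3$, with $Fe_3=e_3$ and $G\cdot e_3=0$. An orthonormal basis $(e_1,e_2,e_3)$, of either orientation, is \emph{adapted} if
$$
m=\mu\,e_2\quad\mbox{for some }\mu\in\R\qquad\mbox{and}\qquad\{Fe_3,Fe_1\}(0)=0\,.
$$
Set $E:=Fe_3$ and $\Gamma:=\{E,Fe_2\}$. By \eqref{eq:cauchy}, $\{E,Fe_1\}\equiv0$ and $\dot\Gamma=\mu\,G\cdot E$. Let $R(t):\C\to E(t)^\perp$ be the real-linear isometries such that $R(0)1=e_1$, $R(0)i=e_2$, and $\dot R$ takes its values in $\R E$. Let $R^*$ be the adjoint of $R$. We define
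\begin{equation}\label{def:g}
X:=|E|^{\frac12}R^*Fe_1\,,\qquad Y:=|E|^{\frac12}R^*Fe_2\,,\qquad g:=|E|^{-\frac32}R^*\Bigl(\mu G-\frac{2\Gamma\dot E}{|E|^2}\Bigr)\,,
\end{equation}
and we regard them as functions of the new time $\hat t:=\int_0^t|E|$. If $N=2$, then $\hat t=t$, $g=\mu G$, and $X$, $Y$ are just the columns of $F$.

\begin{lemma}\label{l:red}
The pair $(X,Y)$ is a frame for $g$. Suppose that a chain carries it to $(X',Y')$. Then the same seeds, placed in the plane of $e_1$ and $e_2$, carry $F$ to a path $F'$ such that, with $A':=\dot F'F'^{-1}$,
$$
|A'-{}^tA'|\geq|E|\,|W'|\qquad\mbox{and}\qquad|{}^tF'^{-1}m|=|m|\,|E|^{\frac12}\,|X'|\,.
$$
\end{lemma}

\begin{proof}
For a curve $X'$ in $\C$, set $X'_\sharp:=|E|^{-1/2}RX'$ and
$$
\mc LX':=X'_\sharp+\alpha E\,,\qquad\mbox{where}\quad\alpha:=2\int_0^t\frac{\dot E\cdot X'_\sharp}{|E|^2}\,.
$$
Note that $\{E,X'_\sharp+\alpha E\}=|E|^2\dot\alpha-2\dot E\cdot X'_\sharp$ for any function $\alpha$. Hence the curves of matrices $F'$ with $F'(0)=\Id$, $F'e_3=E$, $\{E,F'e_1\}=0$ and $\{E,F'e_2\}=\Gamma$ are exactly those given by
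\begin{equation}\label{eq:lift}
F'e_1=\mc LX'\,,\qquad F'e_2=\mc LY'+\Bigl(\int_0^t\frac{\Gamma}{|E|^2}\Bigr)E\,,
\end{equation}
with $X'(0)=1$ and $Y'(0)=i$. For such a curve, $\det F'=\Im(\overline{X'}Y')$. Let $W'$ be the bracket of $X'$ and $Y'$, computed in the time $\hat t$. Since $X'_\sharp$ and $Y'_\sharp$ are orthogonal to $E$, we find
$$
W'=\{X'_\sharp,Y'_\sharp\}=\{F'e_1,F'e_2\}-\alpha\Gamma\,.
$$
So the only remaining relation in \eqref{eq:cauchy}, namely $\frac d{dt}\{F'e_1,F'e_2\}=\mu\,G\cdot F'e_1$, is equivalent to
$$
\dot W'=\Bigl(\mu G-\frac{2\Gamma\dot E}{|E|^2}\Bigr)\cdot X'_\sharp=|E|\;g\cdot X'\,.
$$
Thus $F'$ is a path if and only if $(X',Y')$ is a frame. In particular, $(X,Y)$ is a frame.

Through \eqref{eq:lift}, the change \eqref{eq:move} adds the matrix $\mc L(bv)\otimes(c_2e_1-c_1e_2)$ to the path. The initial derivative of this matrix is the same seed, placed in the plane of $e_1$ and $e_2$. By uniqueness in lemma \ref{l:move}, the two notions of chain correspond to each other. Finally, $W'=X'_\sharp\cdot(A'-{}^tA')Y'_\sharp$, while $|X'_\sharp\times Y'_\sharp|=1/|E|$ and $|{}^tF'^{-1}e_2|=|E\times F'e_1|$.
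\end{proof}

\section{Unbounded growth at bounded cost}\label{s:ampl}

This section is the core of the paper. It is devoted to the following statement, in which $\Lambda$ does not depend on $M$.

\begin{prop}\label{p:core}
Let $(X^0,Y^0)$ be a frame for $g^0$, with $g^0\cdot X^0>0$ on $[0,T]$. Let $\veps>0$ and $\underline t\in\,]0,T[$. There are a number $\Lambda$ and a neighbourhood $\mc N$ of $(X^0,Y^0,g^0)$ in $\mc C^1\times\mc C^1\times\mc C^0$ with the following property. If $(X,Y)$ is a frame for $g$, with $(X,Y,g)\in\mc N$, then for every $M$ some $\veps$-chain of cost at most $\Lambda$ carries it to a frame such that
$$
W'\geq M\qquad\mbox{and}\qquad|X'|\geq M\qquad\mbox{on }[\underline t,T]\,.
$$
\end{prop}

\subsection{Stretching of the tangent vector-field}

For $s\geq0$, let $(X^s,Y^s)$ be the frame for $g^0$ defined by
\begin{equation}\label{def:Xs}
X^s:=\Bigl(1+s\int_0^t|X^0|^{-2}\Bigr)X^0\,,\qquad W^s(0):=W^0(0)\,.
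\end{equation}
Its initial gradient is of size $s$. Nevertheless, it can be approximated by $\veps$-chains.

\begin{lemma}\label{l:stretch}
Let $s\geq0$ and $\veps>0$. There is a sequence of frames, each obtained from $(X^0,Y^0)$ by an $\veps$-chain, along which $(X,Y,W)\to(X^s,Y^s,W^s)$ uniformly on $[0,T]$, and $\xi\to\xi^s$ uniformly on compact subsets of $]0,T]$.
\end{lemma}

\begin{proof}
\emph{Step 1: the reachable set.} We use a topology in which $\xi(0)$ is an independent variable. Let $\mathbb B$ be the Banach space of continuous functions $\xi:\,]0,T]\to\C$ with finite norm $\sup t^{1/2}|\xi(t)|$, and let $\mathbb X:=\mathbb B\times\R\times\C$. To a point $\x=(\xi,W_0,\xi_0)$ of $\mathbb X$ we associate $X:=\exp\int_0^t\xi$, $W:=W_0+\int_0^tg^0\cdot X$ and $Y:=Xz$, where $z$ solves \eqref{eq:z} with $z(0)=i$. Frames are the points for which $\xi$ is continuous up to $t=0$, with $\xi(0)=\xi_0$. Let $\x^0$ be the point corresponding to $(X^0,Y^0)$.

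Formulas \eqref{eq:bw}--\eqref{eq:move}, with $(c_1,c_2)=(1,\kappa)$, make sense on the whole of $\mathbb X$. We complete them by $\xi_0':=\xi_0+\beta\kappa/(1-i\kappa)$, which is the correct value for frames. We obtain maps $\Phi^\kappa_\beta:\mathbb X\to\mathbb X$. They are real-analytic in $(\kappa,\beta,\x)$, being built from products, quotients, exponentials, primitives and solutions of linear differential equations. Their derivative at $\beta=0$ is
$$
\mc V_\kappa(\x)=\Bigl(\kappa\,\frac d{dt}\bigl(b\,(1+\kappa z)\bigr)\,,\;-1\,,\;\frac\kappa{1-i\kappa}\Bigr)\,,
$$
where $b$ solves \eqref{eq:bw} with $w(0)=1$.

Let $O$ be the open set of points for which the matrix with columns $\xi_0$ and $W_0-i\xi_0$ is at distance less than $\veps$ from its value at $\x^0$. Let $\mc K$ be the closure in $O$ of the set of frames reached from $\x^0$ by $\veps$-chains. By continuity, if $\x\in\mc K$ and $\Phi^\kappa_\beta\x\in O$, then $\Phi^\kappa_\beta\x\in\mc K$.

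Given $\x\in\mc K$, consider all $\mc C^1$ maps $(\beta,\x')\mapsto\Phi_\beta\x'$, defined near $(0,\x)$, such that $\Phi_0$ is the identity and $\Phi_\beta\x'\in\mc K$ whenever $\x'\in\mc K$. Let $\mc T(\x)$ be the closed linear span of their derivatives $\d_\beta\Phi_\beta\x_{|\beta=0}$. Composing finitely many such maps, and then passing to the limit, we see that ${\rm dist}(\x+\beta\mc V,\mc K)=o(\beta)$ for all $\mc V\in\mc T(\x)$. So proposition \ref{p:inv} applies to any smooth vector-field which belongs to $\mc T(\x)$ at every $\x\in\mc K$.

\smallskip
\emph{Step 2: an explicit flow.} We have $\mc V_\kappa(\x)\in\mc T(\x)$ for all $\kappa$. For $\kappa=0$ one has $\dot b=h$, so
$$
\d_\kappa\mc V_\kappa(\x)_{|\kappa=0}=(h,0,1)\in\mc T(\x)\,.
$$
Let $\tau:=\int_0^th$. The flow $\mc S_s$ of this vector-field is defined whenever $1+s\tau(T)>0$. It leaves $W_0$ unchanged, adds $s$ to $\xi_0$, and replaces $X$ by $X_s:=(1+s\tau)X$. Indeed,
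\begin{equation}\label{eq:xis}
\xi_s=\xi+\frac{sh}{1+s\tau}=\xi+\frac{s}{|X||X_s|}\,,\qquad\d_s\xi_s=h_s=rh\,,\qquad\mbox{where }r:=(1+s\tau)^{-2}\,.
\end{equation}
By proposition \ref{p:inv}, $\mc S_s$ preserves $\mc K$ as long as the orbit stays in $O$.

Fix $\x\in\mc K$. For $|s|$ small, the maps $\mc S_{-s}\Phi^\kappa_\beta\mc S_s$ are among those considered in step 1. Therefore
$$
\mc V^s_\kappa:=\bigl(d\mc S_s(\x)\bigr)^{-1}\,\mc V_\kappa(\mc S_s\x)\in\mc T(\x)\,.
$$
This vector is analytic in $s$, and $\mc T(\x)$ is a closed subspace. Hence the inclusion holds for all $s\geq0$.

\smallskip
\emph{Step 3: the limit $s\to+\infty$.} Take $\kappa=\pm1$. Here constants may depend on $\x$, and a subscript $s$ refers to the point $\mc S_s\x$. Both $|X_s|$ and $1+s\tau$ are comparable to $1+st$. Moreover,
$$
|W_s|\leq C(1+st^2)\,,\qquad|\Im\xi_s|\leq Ct^{-1/2}\,,\qquad|\xi_s|\leq C/t\,.
$$
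By \eqref{eq:z}, $|\sigma_s|\leq Cs^{-1/2}$. So, for $s$ large, $|v|=|X_s||1+\kappa z_s|$ is comparable to $1+st$. Equations \eqref{eq:bw} give $|b(t)|\leq Ct(1+st)^{-1}\sup_{[0,t]}|w|$ and $|\dot w(t)|\leq Ct\sup_{[0,t]}|w|$. Thus $w=1+O(t^2)$ and $|b|\leq Ct/(1+st)$.

By \eqref{eq:z}, the first component of $\mc V_\kappa(\mc S_s\x)$ is $h_s(J_s+iI_s)$, where
$$
J_s+iI_s:=\frac{\kappa w}{1+\kappa\overline{z_s}}+b\,(W_s-2i\xi_s)\,.
$$
The previous bounds and the relation $h_s=r(1+O(t^{1/2}))$ give
\begin{equation}\label{est:Js}
I_s=O(1)\,,\qquad J_s=\frac{\kappa}{1+r^2}+O\bigl(t^{1/2}+s^{-1/2}\bigr)\,.
\end{equation}

The differential of $\mc S_s$ does not affect the variations of $\Im\xi$, $W_0$ and $\xi_0$. So the first component of $\mc V^s_\kappa$ has the form $hJ+ih_sI_s$, for some real function $J$. The variations of $\log|X|$ and $\log|X_s|$ are $\int_0^thJ$ and $\int_0^th_sJ_s$. Linearizing the first identity in \eqref{eq:xis}, we get
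$$
(1+s\tau)(J-rJ_s)=s\int_0^th\,(J+rJ_s)\,.
$$
Differentiating in time gives $\frac d{dt}(J-rJ_s)=-\dot rJ_s$, that is,
$$
J(t)=r(t)J_s(t)-\int_0^t\dot r\,J_s\,.
$$
The function $r$ decreases from $1$, and it tends to $0$ locally uniformly in $]0,T]$ as $s\to+\infty$. By \eqref{est:Js}, $J$ is bounded and tends to $\kappa\int_0^1(1+r^2)^{-1}dr=\kappa\pi/4$, locally uniformly in $]0,T]$. Also, $h_sI_s\to0$ in $\mathbb B$. Therefore
$$
\mc V^s_{\pm1}\longrightarrow\Bigl(\pm\frac\pi4\,h\,,\;-1\,,\;\frac{\pm1+i}2\Bigr)\qquad\mbox{in }\mathbb X\,.
$$
Taking the difference, we find $(\frac\pi2h,0,1)\in\mc T(\x)$. Since also $(h,0,1)\in\mc T(\x)$, we conclude that $(h,0,0)\in\mc T(\x)$ for every $\x\in\mc K$.

The integral curve of the vector-field $(h,0,0)$ issued from $\x^0$ is $s\mapsto(\xi^s,W^0(0),\xi^0(0))$, where $\xi^s$ corresponds to \eqref{def:Xs}. It never leaves $O$, so it lies in $\mc K$ by proposition \ref{p:inv}. This proves the lemma.
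\end{proof}

\subsection{The cascade}\label{ss:cascade}

Let us set $t_*:=\underline t/4$ and $t_n:=(1-2^{-n-1})\,\underline t$ for $n\geq-1$. Fix $\gamma_0\in\,]0,1[$ such that, for all $g$ close enough to $g^0$, all $t$ and all $\zeta\in\C\setminus\{0\}$,
\begin{equation}\label{est:cone}
|g|\leq1/\gamma_0\,,\qquad\mbox{and}\qquad g\cdot\zeta\geq\gamma_0|\zeta|\quad\mbox{whenever}\quad|\arg(\zeta/X^0)|\leq\gamma_0\,.
\end{equation}

We will choose, in this order, a small $\delta\leq\gamma_0/6$, a large $K$ and a large $s$. The constants $c$, $C$, and those implicit in $\approx$ and $O(\cdot)$, depend on $(X^0,Y^0,g^0)$, $T$ and $\underline t$. Once $\delta$ has been fixed they may depend on it, but they never depend on $K$, $s$ or $n$. The symbol $o(1)$ denotes a quantity which tends to $0$ as $s\to+\infty$, uniformly in $n$ and $t$.

Let us first describe the frame \eqref{def:Xs}. We have $|X^s|\approx1+st$, $|\xi^s|\leq C/t$, $\Im\xi^s=O(1)$ and $W^s-W^0(0)\approx t+st^2$. Put $z^s=\sigma^s+ih^s:=Y^s/X^s-\Re(Y^s/X^s)(t_0)$. For $t\leq t_*$, integrating \eqref{eq:z} from $t$ to $t_0$ shows that $-\sigma^s(t)$ is the sum of a term $\approx1/s$ and a term $O(s^{-1}(1+st)^{-1})$. So, for $s$ large,
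\begin{equation}\label{est:zs}
|z^s|\approx(1+st)^{-2}+s^{-1}\quad\mbox{on }[0,t_*]\,,\qquad-\sigma^s\approx s^{-1}\quad\mbox{on }[s^{-1/2},t_*]\,.
\end{equation}
Choose $c_0>0$ such that $|X^s(t_0)|\geq2c_0s$, and define
$$
\ell_n:=(c_0s)^{(9/8)^n}\,,\qquad\delta_n:=\frac\delta2+\sum_{k<n}\ell_k^{-1/7}\,.
$$
For $s$ large we have $\delta_n\leq\delta$ for all $n$.

\begin{defin}\label{d:rank}
Let $(X,Y)$ be a frame for some $g$ which satisfies \eqref{est:cone}. Given $n\geq0$, we now normalize $z$ at the time $t_n$, and set
$$
z=\sigma+ih:=Y/X-\Re(Y/X)(t_n)\,,\qquad L:=|X(t_n)|\,.
$$
The frame has \emph{rank $n$} if:
\begin{itemize}
\item[(a)] $L\geq\ell_n$ and $W(t_n)\geq K^{-2}4^{-n}L$;
\item[(b)] $|W(0)-W^0(0)|\leq\delta_n$, and on $[0,t_*]$ one has $|\log(X/X^s)|\leq\delta_n$ and $|\log(z/z^s)|\leq\delta_n$;
\item[(c)] on $[t_*,T]$, one has $|\arg(X/X^0)|\leq\delta_n$ and $|\xi|\leq\delta_nW$;
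\item[(d)] on $[t_n,T]$, the function $|X/X^0|$ is nondecreasing and $|\xi|\leq K(n+1)/(t-t_{n-1})$.
\end{itemize}
\end{defin}

Condition (c) says that the shear along $X$ dominates the rest of the velocity gradient. For $K$ and $s$ large, $(X^s,Y^s)$ has rank $0$, all the inequalities being strict, and $|X^s/X^0|$ has a positive derivative.

\begin{lemma}\label{l:step}
One can choose $\delta$ and $K$ so that, for all large $s$ and all $n$, any frame of rank $n$ is carried to a frame of rank $n+1$ by one seed, of norm at most $\ell_n^{-1/7}$.
\end{lemma}

\begin{proof}
We use \eqref{eq:bw}--\eqref{eq:move} with
$$
c_1=-\Re(Y/X)(t_n)\,,\qquad c_2=1\,,\qquad\beta:=s^{1/2}L^{-3/4}\,.
$$
As $L\geq\ell_n\geq c_0s$, we have $\beta\leq CL^{-1/4}\leq\ell_n^{-1/7}$. With this choice,
$$
v=Xz\,,\qquad X'=X(1+bz)\,,\qquad W'=W-w\,.
$$
By (b), (c) and \eqref{est:cone}, $\dot W\approx|X|$ on $[0,T]$. So $W$ is increasing, and $W(t_*)\approx s$.

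We write $W_n:=W(t_n)$. We denote by $\Theta$ any quantity of the form $\exp(C_K(n+1)^2)$, where $C_K$ may depend on $K$ and may change from line to line. For each $\theta>0$ we have $\Theta L^{-\theta}=o(1)$. By (d), $\int_{t_n}^T|\xi|\leq CK(n+1)^2$. Together with (a), this gives
\begin{equation}\label{est:future}
|\xi|\leq\Theta\,,\qquad cL\leq|X|\leq\Theta L\,,\qquad L/\Theta\leq W_n\leq W\leq\Theta W_n\qquad\mbox{on }[t_n,T]\,.
\end{equation}
We now follow $(b,w)$ through four time intervals.

\smallskip
\emph{Step 1: the initial layer.} By (b) and \eqref{est:zs}, $|v|\approx(1+st)^{-1}+t$ on $[0,t_*]$. Let $t_\flat:=C_1s^{-1/2}$, where $C_1\geq1$ is so large that $|\arg(-z^s)|\leq\gamma_0/2$ on $[t_\flat,t_*]$.

On $[0,t_\flat]$ we have $|v|\approx(1+st)^{-1}$. So $|b|\leq Ct(1+st)^2\sup|w|$ and $|w-\beta|\leq Cs^{-1/2}\sup|w|$, the suprema being taken on this interval. Hence $w\approx\beta$ and $b\approx\beta t(1+st)^2$. In particular, $b(t_\flat)\approx\beta s^{1/2}$.

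On $[t_\flat,t_*]$, property \eqref{est:cone} applies to $-v$, so $\dot b\approx w/t^2$ and $\dot w\approx tb$. Both functions are therefore increasing. It follows that $w\leq C\beta+Ct^2b$, and so $\dot b\leq C\beta/t^2+Cb$. This gives $b\approx\beta s^{1/2}$ on the whole interval, and $w(t_*)\approx\beta s^{1/2}$. In conclusion,
\begin{equation}\label{est:layer}
|bz|\leq CL^{-3/4}\quad\mbox{on }[0,t_*]\,,\qquad b|\sigma|\approx\frac wW\approx L^{-3/4}\quad\mbox{at }t=t_*\,.
\end{equation}

\emph{Step 2: before the wave is overturned.} On $[t_*,T]$, relation \eqref{eq:z} and (c) give $\dot\sigma=(1+O(\delta))hW>0$ and $|\dot h|\leq3\delta\dot\sigma$. Since $\sigma(t_n)=0$ and $h(t_n)=L^{-2}$, we get $|h-L^{-2}|\leq3\delta|\sigma|$. Moreover, $|v|^2=|z|^2/h$ and $g\cdot v=\sigma\,g\cdot X+h\,g\cdot(iX)$. So on $[t_*,T]$ system \eqref{eq:bw} reads
\begin{equation}\label{eq:shear}
\dot b=\frac{wh}{|z|^2}=\Bigl(1+O\Bigl(\frac{|\xi|}W\Bigr)\Bigr)\frac{w\,\dot\sigma}{W|z|^2}\,,\qquad\dot w=-b\,\dot W\bigl(\sigma+O(h)\bigr)\,.
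\end{equation}

Define $t^-$ by $\sigma(t^-)=-L^{-2}/(6\delta)$. As $-\sigma(t_*)\approx1/s$, we have $t_*<t^-<t_n$ for $s$ large. On $[t_*,t^-]$ one has $h\leq9\delta|\sigma|$. There, the functions $y:=b|\sigma|$ and $p:=w/W$ satisfy
$$
\dot y=\frac{\dot\sigma}{|\sigma|}\,(k_1p-y)\,,\qquad\dot p=\frac{\dot W}W\,(k_2y-p)\,,\qquad\mbox{with }k_j=1+O(\delta)\,.
$$
We fix $\delta$ so that $|k_j-1|\leq1/100$. This linear system is cooperative. The pair $|\sigma|^{-1/40}(1,\frac{101}{100})$ is a supersolution, and $|\sigma|^{1/40}(1,\frac{99}{100})$ is a subsolution. Since $1\leq|\sigma(t_*)/\sigma|\leq L^2$, the comparison principle and \eqref{est:layer} give
\begin{equation}\label{est:past}
cL^{-4/5}\leq y,\,p\leq CL^{-7/10}\qquad\mbox{on }[t_*,t^-]\,.
\end{equation}
We set $\alpha:=y(t^-)+p(t^-)$, which obeys the same bounds.

\smallskip
\emph{Step 3: the overturning.} Let $t^+:=t_n+L^{-1/2}$; note that $t^+-t_n=o(1)(t_{n+1}-t_n)$. On $[t^-,t_n]$ we have $|h-L^{-2}|\leq L^{-2}/2$, whence $\frac d{dt}W^2\leq CL^3\dot\sigma$ and $W_n^2-W(t^-)^2\leq CL$. On $[t_n,t^+]$ we use \eqref{est:future}. We find
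$$
h\approx L^{-2}\quad\mbox{and}\quad W=(1+o(1))W_n\quad\mbox{on }[t^-,t^+]\,,\qquad L^2\sigma(t^+)\approx W_nL^{-1/2}\geq L^{1/2}/\Theta\,.
$$
For $t\in[t^-,t^+]$, let us write
$$
b(t)=b(t^-)+w(t^-)\int_{t^-}^t\frac h{|z|^2}+\int_{t^-}^t\dot w(t')\Bigl(\int_{t'}^t\frac h{|z|^2}\Bigr)dt'\,.
$$
Since $\sigma\geq-CL^{-2}$ on this interval,
$$
\int_{t'}^t\frac h{|z|^2}\approx\frac1{W_n}\int_{\sigma(t')}^{\sigma(t)}\frac{d\sigma}{\sigma^2+L^{-4}}\leq\frac C{W_n|z(t')|}\,.
$$
The sum of the first two terms in $b(t)$ is thus positive, increasing and at most $C\alpha L^2$. It is at least $c\alpha L^2$ for $t\geq t_n$. As $|\dot w|\leq C\dot W|z||b|$, the third term is $o(1)\sup_{[t^-,t]}|b|$. Therefore
\begin{equation}\label{est:cross}
0<b\leq C\alpha L^2\quad\mbox{on }[t^-,t^+]\,,\qquad b\approx\alpha L^2\quad\mbox{on }[t_n,t^+]\,.
\end{equation}
The second equation in \eqref{eq:shear} now gives $\dot w\leq C\alpha\dot W$ and $|\dot w|\leq C\alpha L^2|z|\dot W$. Hence
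\begin{equation}\label{est:crossw}
w\leq C\alpha W_n\,,\qquad|w|\leq C\alpha W_n\bigl(1+o(1)L^2|z|\bigr)\qquad\mbox{on }[t^-,t^+]\,.
\end{equation}

\emph{Step 4: after the overturning.} On $[t^+,T]$ we consider
$$
J:=bW+\frac w\sigma\,,\qquad J_+:=J(t^+)\,.
$$
By step 3, $J_+=(1+o(1))\,b(t^+)W_n\approx\alpha L^2W_n$. On this interval, \eqref{est:future} gives $h/\sigma+|\xi|/W\leq\nu:=\Theta L^{-1/2}$, and also $\sigma(T)/\sigma(t^+)\leq\Theta L^{1/2}\leq L$. From \eqref{eq:shear} we get
$$
\dot J=O(\nu)\Bigl(\frac{|w|}\sigma\,\frac{\dot\sigma}\sigma+|b|\dot W\Bigr)\,,\qquad\frac d{dt}(b\sigma)=\frac{\dot\sigma}W\Bigl(J+O(\nu)\frac{|w|}\sigma\Bigr)\,.
$$
As long as $|J|\leq2J_+$ and $|b|\leq3J_+/W_n$, we have $|w|/\sigma\leq\Theta J_+$. The first equation then yields $|J-J_+|\leq\nu\Theta J_+\log L=o(1)J_+$. The second one yields $\frac d{dt}(b\sigma)=(1+o(1))J_+\dot\sigma/W$, and so $J_+/(\Theta W_n)\leq b\leq2J_+/W_n$. By continuity, these bounds hold on the whole of $[t^+,T]$. Furthermore,
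$$
\Bigl|\frac d{dt}(bh)\Bigr|\leq\frac{|w|h^2}{\sigma^2}+2bh|\xi|=o(1)J_+h\,.
$$
We have obtained, with a complex $o(1)$,
\begin{equation}\label{est:after}
\frac{\alpha L^2}\Theta\leq b\leq C\alpha L^2\,,\qquad\frac d{dt}(bz)=(1+o(1))J_+h\,,\qquad\dot w\leq0\qquad\mbox{on }[t^+,T]\,.
\end{equation}

\emph{Step 5: the new frame.} Recall that $h\leq CL^{-2}$ on $[t^-,T]$. Recall also that $\frac d{dt}(bz)=wh/\overline z+b\dot z$, with $|\dot z|\leq ChW$ on $[t_*,T]$. Estimates \eqref{est:layer} and \eqref{est:past}--\eqref{est:after} give
\begin{equation}\label{est:all}
\begin{array}{ll}
|bz|\leq CL^{-7/10}&\mbox{on }[0,t_n]\,,\\[.5ex]
\Re(bz)\geq0\,,\quad|\Im(bz)|\leq CL^{-7/10}&\mbox{on }[t_n,T]\,,\\[.5ex]
w\leq CL^{-7/10}W\,,\quad\bigl|\frac d{dt}(bz)\bigr|\leq CL^{-7/10}W\qquad&\mbox{on }[t_*,T]\,.
\end{array}
\end{equation}
Since $W'=W-w$ and $\xi'=\xi+(1+bz)^{-1}\frac d{dt}(bz)$, condition (c) at rank $n+1$ follows at once.

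The new function $z$, normalized at $t_{n+1}$, is
$$
z'=\frac z{1+bz}-d\,,\qquad d:=\Re\frac z{1+bz}(t_{n+1})\,.
$$
We have $|d|\leq1/b(t_{n+1})\leq\Theta L^{-6/5}$. On $[0,t_*]$ one has $|z|\geq c/s\geq c/L$, so $|d/z|\leq\Theta L^{-1/5}=o(1)\ell_n^{-1/7}$. Together with \eqref{est:all} and $W'(0)=W(0)-\beta$, this proves (b).

By \eqref{est:after} and \eqref{est:all}, the argument of $\xi'-\xi$ is $o(1)$ on $[t^+,T]$. So $|1+bz|$ increases there, and $|X'/X^0|$ is nondecreasing. By (d), $h(t)\leq Ch(t')$ for $t_n\leq t'\leq t$. Then \eqref{est:after} implies $b\sigma\geq cJ_+h\,(t-t^+)$, whence $|\xi'-\xi|\leq C/(t-t^+)$. If $K$ is large, we deduce that
\begin{equation}\label{est:xi'}
|\xi'|\leq\frac{K(n+2)}{t-t_n}\qquad\mbox{for }t\geq\frac{t_n+t_{n+1}}2\,.
\end{equation}
This proves (d).

Finally, let $L':=|X'(t_{n+1})|$. The same lower bound for $b\sigma$, together with \eqref{est:future}, gives
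$$
L'\geq cL\,(b\sigma)(t_{n+1})\geq\frac{\alpha LW_n}\Theta\geq\frac{L^{6/5}}\Theta\geq L^{9/8}\geq\ell_{n+1}\,.
$$
By \eqref{est:xi'}, $|X'|\approx L'$ on an interval of length $c\,2^{-n}/(K(n+2))$ which ends at $t_{n+1}$. There $W'>0$ and $\dot W'\approx|X'|$. Hence
$$
W'(t_{n+1})\geq\frac{c\,2^{-n}L'}{K(n+2)}\geq K^{-2}4^{-n-1}L'
$$
if $K$ is large. This proves (a), and the lemma.
\end{proof}

\begin{proof}[Proof of proposition \ref{p:core}]
Fix $s$ so large that lemma \ref{l:step} applies and $\sum_n\ell_n^{-1/7}<\veps/2$. By lemma \ref{l:stretch}, there is an $(\veps/2)$-chain which carries $(X^0,Y^0)$ to a frame of rank $0$, with strict inequalities in definition \ref{d:rank} and with $\frac d{dt}|X/X^0|>0$ on $[t_0,T]$. These conditions are open. So, by lemma \ref{l:move}, the same chain leads to rank $0$ from any frame in some neighbourhood $\mc N$. Let $\Lambda$ be its cost plus $\veps/2$.

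Applying lemma \ref{l:step} $n$ times, we get an $\veps$-chain of cost at most $\Lambda$ which leads to a frame of rank $n$. On $[\underline t,T]\subset[t_n,T]$, this frame satisfies $|X|\geq c\,\ell_n$ and $W\geq K^{-2}4^{-n}\ell_n$. Both bounds tend to $+\infty$ with $n$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Final estimates}

Let us fix a suitable set $U$. Let $V\Subset U$ be an open ball and $T'\in\,]0,T[$. We say that a smooth solution on $[0,T]$, with initial density $\rho_0$, is \emph{active} on $(V,T')$ if:
\begin{itemize}
\item the paths $F(\cdot,x)$, $x\in V$, have adapted bases which depend continuously on $x$, and for which the functions \eqref{def:g} satisfy $g\cdot X>0$ for $0\leq t\leq T'$;
\item $\psi_t(V)\subset U$ for $0\leq t\leq T'$;
\item $\nabla\rho_0$ does not vanish on $V$, in case $U$ is stratified.
\end{itemize}

\begin{lemma}\label{l:active}
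Any smooth solution on $[0,T]$ with initial density $\rho_0$ is the limit, in $\mc C([0,T];H^2\cap W^{2,4})$, of active smooth solutions on $[0,T]$. Their initial velocities differ from the given one by elements of $\mc C^\infty_c(U)$.
\end{lemma}

\begin{proof}
Set $A_{ij}:=e_i\cdot Du_0\,e_j$. The condition $\{Fe_3,Fe_1\}(0)=0$ means that $A_{13}=A_{31}$. For $N=3$ this reads $\curl u_0\cdot e_2=0$, and for $N=2$ it is void. At $t=0$, the product $g\cdot X$ equals
$$
\mc Q(u_0):=\mu\,G(0,x)\cdot e_1-2(A_{32}-A_{23})A_{13}\,.
$$
For a given point and a given basis, $\mc Q$ is a quadratic form in $u_0$, and it changes sign with $e_1$. So it is enough to perturb $u_0$, slightly in $H^2\cap W^{2,4}$, in such a way that continuous adapted bases exist near some point $x_0\in U$, and $\mc Q\neq0$ at $x_0$. One then applies proposition \ref{p:stab} with $\lambda=1$, and takes $V$ and $T'$ small.

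We start with a remark on the pressure. Let $w\in\mc C^\infty_c$ be divergence-free, and let $-\Delta P=\div(w\cdot\nabla w)$. Set $w_r:=w((\cdot-x_0)/r)$, and let $\Pi_r$ be the pressure associated with the data $(\rho_0,w_r)$. Put $a_r:=1/\rho_0(x_0+r\,\cdot)$ and $\pi:=\Pi_r(x_0+r\,\cdot)-P/a_r(0)$. Then $\div(a_r\nabla\pi)=\div H$, with $H=(1-a_r/a_r(0))\nabla P$, and $\|H\|+\|\div H\|\to0$ as $r\to0$. By lemma \ref{l:ell} and \eqref{est:sob},
\begin{equation}\label{eq:scal}
r\,\nabla\Pi_r(x_0)\longrightarrow\rho_0(x_0)\nabla P(0)\,.
\end{equation}

Let $N=2$. Choose $x_0\in U$ with $\nabla\rho_0(x_0)\neq0$, and take $e_2:=\nabla\rho_0/|\nabla\rho_0|$. Let $w$ be a circular vortex, placed so that $e_1\cdot\nabla P(0)\neq0$. By \eqref{eq:scal}, $\mc Q(w_r)\neq0$ for $r$ small. Hence $\mc Q(u_0+\theta w_r)\neq0$ for all small $\theta\neq0$, and we are done.

Let $N=3$. If $U$ is stratified, the flux of $\curl u_0$ through the level surface vanishes. So this surface contains a point $x_0$ where $\curl u_0\cdot\nabla\rho_0=0$, and we set $\phi:=\rho_0$. If $\rho_0$ is constant on $U$, we take any $x_0\in U$ and a nonzero linear function $\phi$ with $\curl u_0(x_0)\cdot\nabla\phi=0$. In both cases we complete $e_2:=\nabla\phi/|\nabla\phi|$ into a smooth orthonormal basis near $x_0$. Choose $w$ such that
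$$
Dw(0)=e_1\otimes e_3+e_3\otimes e_1+e_3\otimes e_2\,,
$$
the basis being evaluated at $x_0$. By \eqref{eq:scal}, $r^2\mc Q(w_r)\to-2$. Adding a small multiple of $w_r$ to $u_0$, we get $\mc Q\neq0$, and we still have $\curl u_0\cdot\nabla\phi=0$ at $x_0$.

It remains to obtain this last relation in a neighbourhood of $x_0$. Let $l$ be a linear function with $\nabla l\times\nabla\phi(x_0)=\curl u_0(x_0)$. Solve $\Delta\vartheta=-\div(l\nabla\phi)$ near $x_0$, and set $u_*:=l\nabla\phi+\nabla\vartheta$. Then $\div u_*=0$ and $\curl u_*\cdot\nabla\phi=0$, and the matrix $D(u_*-u_0)(x_0)$ is symmetric and trace-free. Adding a harmonic polynomial of degree $2$ to $\vartheta$, we may assume that $u_*-u_0=O(|x-x_0|^2)$. By the Poincar\'e lemma, $u_*-u_0=\curl\Psi$, with $\Psi$ smooth and $O(|x-x_0|^3)$. Let $\chi\in\mc C^\infty_c$ be equal to $1$ near $0$. The field
$$
u_0+\curl\bigl(\chi((\cdot-x_0)/r)\,\Psi\bigr)
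$$
equals $u_*$ near $x_0$. The added term is bounded in $W^{2,\infty}$ and its support shrinks to a point, so it tends to $0$ in $H^2\cap W^{2,4}$. By proposition \ref{p:stab}, the condition $\mc Q\neq0$ persists for $r$ small.
\end{proof}

We can now prove the norm inflation property on which both theorems rest.

\begin{prop}\label{p:infl}
Let $(\rho,u)$ be a smooth solution on $[0,T]$, active on $(V,T')$, and let $0<\veps<\min\{1,T'\}$. There is a smooth solution $(\rho',u')$ on $[0,T]$, with initial density $\rho_0$, such that:
\begin{itemize}
\item $u'(0)-u(0)\in\mc C^\infty_c(V)$ and $\|u'(0)-u(0)\|_{\mc C^1}\leq\veps$;
\item $\|(\rho'-\rho,u'-u)(t)\|_{L^2\cap\mc C^{1-\veps}}\leq\veps$ for all $t\in[0,T]$;
\item for all $t\in[\veps,T']$, one has $\|\Omega'(t)\|_{L^1(U)}>1/\veps$ and, if $U$ is stratified, $\|\nabla\rho'(t)\|_{L^1(U)}>1/\veps$;
\item $(\rho',u')$ is active on $(V',T')$ for some ball $V'\subset V$.
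\end{itemize}
\end{prop}

\begin{proof}
Fix $x_0\in V$, and let $\hat t$ be the new time at this point. We apply proposition \ref{p:core} to the frame at $x_0$, with $\veps/4$ in place of $\veps$, on an interval slightly longer than $[0,\hat t(T')]$, and with $\underline t=\hat t(\veps)/2$. For $x$ in the closure of a small cube $Q\Subset V$ around $x_0$, the frame at $x$ lies in $\mc N$. Moreover, the physical times $[\veps,T']$ correspond to new times where the conclusion of the proposition holds.

Given $M$, let $\mc O_M$ be the open set of pairs $(F,m)$ such that, on $[\veps,T']$,
$$
|\dot FF^{-1}-{}^t(\dot FF^{-1})|>M\qquad\mbox{and, if $U$ is stratified,}\qquad|{}^tF^{-1}m|>M\,.
$$
By lemma \ref{l:red}, the hypothesis of proposition \ref{p:lam} holds for $\mc O_M$, with $Q$ and $\Lambda$ independent of $M$. This proposition provides a solution with the first two properties, and with $\psi'_t(Q)\subset U$ for $t\leq T'$. The two quantities above are the values of $|\Omega'|$ and $|\nabla\log\rho'|$ along the trajectory. As the flow preserves the Lebesgue measure, we get
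$$
\|\Omega'(t)\|_{L^1(U)}\geq M\,e^{-4\Lambda/\veps}\,|Q|\qquad\mbox{for }t\in[\veps,T']\,,
$$
and likewise for $\nabla\log\rho'$ if $U$ is stratified. It suffices to take $M$ large.

Finally, fix a ball $V'\Subset V\setminus\overline Q$. The initial data are unchanged on $V'$, so the same bases are adapted. The pairs $(F,G)$ on $V'$ and the flow are changed as little as we like. Hence the new solution is active on $(V',T')$.
\end{proof}

\subsection{Proof of generic non-existence}

Let us prove theorem \ref{t:generic}. Given $n\geq1$ and a suitable set $U$, let $\mc G_{n,U}$ be the set of those $u_0\in\mc E$ for which there is $r>0$ with the following property. Every admissible solution on $[0,1/n]$, with $1/n\leq\rho\leq n$ and with data at $L^2$ distance less than $r$ from $(\rho_0,u_0)$, satisfies
\begin{equation}\label{est:Gn}
|\Omega|\bigl(]0,1/n[\,\times U\bigr)>n\qquad\mbox{and, if $U$ is stratified,}\qquad|\nabla\rho|\bigl(]0,1/n[\,\times U\bigr)>n\,.
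\end{equation}
This set is open in $\mc E$, because $\mc E$ embeds in $L^2$.

It is also dense. Indeed, a divergence-free field in $\mc C^\infty_c$ gives rise to a smooth solution on some interval $[0,T]$, with $T\leq1/n$. By lemma \ref{l:active} and proposition \ref{p:infl}, a perturbation in $\mc C^\infty_c(U)$, arbitrarily small in $\mc C^1$ and hence in $\mc E$, yields a smooth solution $(\rho',u')$ whose total variations on $]0,T[\,\times U$ exceed $n$. By lower semicontinuity, the same is true for any pair close enough to $(\rho',u')$ in $L^\infty([0,T];L^2)$. Lemma \ref{l:ws} then shows that $u'(0)\in\mc G_{n,U}$.

Every suitable (respectively, stratified) set contains a suitable (respectively, stratified) finite union of balls with rational centres and radii. Let $\mc G$ be the intersection of the sets $\mc G_{n,U}$, over all $n$ and all such unions $U$. By Baire's theorem, it is a dense $G_\delta$ set.

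Let $u_0\in\mc G$, and let $(\rho^k,u^k)$ be as in (iii). For each large $n$, inequalities \eqref{est:Gn} hold for all large $k$. This proves (iii). Taking a constant sequence, we get (ii). Finally, a solution as in (i) would be admissible by lemma \ref{l:adm}, and its vorticity would be integrable on $]0,T[\,\times U$. This contradicts (ii), and theorem \ref{t:generic} is proved.

\subsection{Existence and uniqueness of the irregular solution}

It remains to prove theorem \ref{t:unique}. By lemma \ref{l:active}, after changing $\bar u(0)$ by at most $\veps/2$ in $\mc C^1$, we have a smooth solution $(\rho^0,u^0)$ on $[0,T]$ which is active on some $(V,T')$. We apply proposition \ref{p:infl} repeatedly, with parameters $\veps_1,\veps_2,\dots$, and we get smooth solutions $(\rho^k,u^k)$ on $[0,T]$. The time $T'$ is the same at all steps.

Once $(\rho^k,u^k)$ has been constructed, we choose $r_k>0$ with two properties. First, $C_kr_k\leq1/k$, where $C_k$ is the constant of lemma \ref{l:ws} for this solution and for $n=k$. Second, any pair at distance at most $r_k$ from $(\rho^k,u^k)$ in $\mc C([0,T];L^2)$ satisfies
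$$
|\Omega(t)|(U)>1/\veps_k\qquad\mbox{for all }t\in[\veps_k,T']\,,
$$
and likewise for $\nabla\rho$ if $U$ is stratified. This is possible by lower semicontinuity, because the interval $[\veps_k,T']$ is compact. We choose the parameters inductively, so that $\sum_j\veps_j\leq\veps/2$ and $\sum_{j>k}\veps_j\leq r_k$ for all $k$.

The initial velocities converge in $\mc C^1$ to a field $u_0$, and $u_0-\bar u(0)$ has compact support in $U$. The sequence $(\rho^k-1,u^k)$ converges in $\mc C([0,T];L^2\cap\mc C^\gamma)$ for all $\gamma<1$. So its limit defines a weak solution $(\rho,u)$ with data $(\rho_0,u_0)$, for which equalities hold in \eqref{eq:adm}. By the second property of $r_k$, the total variations are infinite at every $t\in\,]0,T']$.

Finally, let $(\wt\rho,\wt u)$ be an admissible solution with the same data, on $[0,T]$ or on a shorter interval. For $k$ large we have $1/k\leq\wt\rho\leq k$. Then lemma \ref{l:ws} gives, for almost every $t$,
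$$
\|(\wt\rho-\rho^k,\wt u-u^k)(t)\|_{L^2}\leq C_k\,\|u_0-u^k(0)\|_{L^2}\leq C_kr_k\leq1/k\,.
$$
Letting $k\to+\infty$, we find $(\wt\rho,\wt u)=(\rho,u)$. This completes the proof of theorem \ref{t:unique}.

\end{document}
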